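\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\con}{\operatorname{Cont}}
\newcommand{\qvar}{\operatorname{qvar}}
\newcommand{\dif}{\operatorname{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{One quasi-identity decides whether a finite commutative semigroup is finitely q-based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the finite basis problem for quasi-identities of finite commutative semigroups: such a semigroup has a finite basis of quasi-identities if and only if it satisfies an explicit quasi-identity in four variables. The description extends to all finite semigroups with central idempotents and nilpotent subgroups.

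The necessity follows from a new sufficient condition under which an arbitrary finite semigroup has no finite basis of quasi-identities. This condition contains the theorem of Jackson and Volkov for finite semigroups. We also show that the restriction on subgroups cannot be dropped from the description.
\end{abstract}

\section{Introduction}

A {\em quasi-identity} is an implication whose premise is a finite set of equations and whose conclusion is an equation. We write $\qvar S$ for the class of semigroups that satisfy all quasi-identities of a semigroup $S$. If finitely many quasi-identities define this class, then $S$ is called {\em finitely q-based} (FqB), and otherwise {\em non-finitely q-based} (NFqB).

In 1974, A. Ol'shanskii \cite{Ol} proved that a finite group is FqB if and only if its Sylow subgroups are abelian. The problem of describing finite FqB semigroups goes back to M. Sapir \cite{Sa}, who solved it for simple semigroups. S. Margolis and M. Sapir \cite{MS} showed that every finite semigroup belongs to some locally finite quasivariety with a finite basis. The monoid obtained by adjoining an identity element to the two-element left zero semigroup is NFqB by a result of S. Margolis, F. Saliola and B. Steinberg \cite{MSS}.

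The work closest to ours is due to M. Jackson and M. Volkov \cite{JV}. For finite semigroups their theorem reads as follows.

$\bullet$ If $\qvar S$ contains a semigroup of index more than $2$, or a $3$-nilpotent semigroup with non-zero multiplication, then $S$ is NFqB.

The identities of every commutative semigroup are finitely based by a theorem of P. Perkins \cite{P}. For quasi-identities, as far as we know, no description has been available even in the finite commutative case. The condition of Jackson and Volkov does not provide one: in Section \ref{sec:ex} we exhibit a five-element commutative NFqB semigroup to which it does not apply.

Given a finite semigroup $S$, fix $n\ge 1$ such that $s^n$ is an idempotent for each $s\in S$, and consider the quasi-identity
\begin{equation}\label{star}
\bigwedge_{g\in\{x,y,z,t\}} \bigl(g^n\, xy\approx g^n\, zt\bigr)\ \longrightarrow\ xy\approx zt .
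\end{equation}

\begin{theorem}\label{main}
Let $S$ be a finite semigroup with central idempotents and nilpotent subgroups. Then $S$ is FqB if and only if its subgroups are abelian and it satisfies \eqref{star}. If these conditions fail, then every finite semigroup containing $S$ is NFqB.
\end{theorem}

\begin{cor}
A finite commutative semigroup is FqB if and only if it satisfies \eqref{star}. This can be decided in polynomial time from the multiplication table. Subsemigroups and finite direct products of finite commutative FqB semigroups are FqB.
\end{cor}

We do not solve the problem for arbitrary finite semigroups. However, the negative half of Theorem \ref{main} comes from Theorem \ref{suff}, which makes no assumption on idempotents or subgroups. Its proof follows the usual plan (see \cite{JV}) of building a semigroup that lies outside $\qvar S$ while its small subsemigroups lie inside. We obtain this semigroup by identifying words whose values differ under at most two substitutions from a long list. For the positive half we reduce the construction of homomorphisms to a problem about modules over a finite ring.

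Let $Q_k(S)$ denote the class of semigroups all of whose $k$-generated subsemigroups belong to $\qvar S$. A set of maps {\em separates} a set $A$ if any two distinct elements of $A$ have distinct images under one of the maps. The following is standard.

\begin{fact}\label{rank}
Let $S$ be a finite semigroup.

(i) A finitely generated semigroup $T$ belongs to $\qvar S$ if and only if the homomorphisms $T\to S$ separate $T$.

(ii) $S$ is FqB if and only if $Q_k(S)=\qvar S$ for some $k$.
\end{fact}

Part (ii) holds because $Q_k(S)$ is defined by the quasi-identities of $S$ in $k$ variables. These follow from finitely many of them, since the $k$-generated free semigroup in the variety generated by $S$ is finite.

\section{A condition that makes a finite semigroup non-finitely q-based}

We use $B^r$ to denote the ideal of a semigroup $B$ that consists of all products of $r$ elements. The next theorem is proved in Section \ref{sec:suff}.

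\begin{theorem}\label{suff}
Let $B$ be a finite semigroup and $\Pi$ be a set of endomorphisms of $B$ that contains a retraction $\zeta$ onto the minimal ideal of $B$. Suppose that $\Pi$ separates $B^N$ for some $N$ but does not separate $B^2$. Then every finite semigroup $S$ with $B\in\qvar S$ is NFqB.
\end{theorem}

Taking $\Pi=\{\zeta\}$ and letting $B$ be $3$-nilpotent or cyclic, we recover the theorem of Jackson and Volkov quoted in the introduction.

For an element $s$ of a finite semigroup, $s^\omega$ is its idempotent power and $s^\circ=ss^\omega$. Thus $s$ lies in a subgroup, or is a {\em group element}, if and only if $s=s^\circ$. The maximal subgroup with identity $e$ is denoted by $H_e$. Central idempotents form a semilattice, in which $e\le f$ means $ef=e$.

\begin{fact}\label{central}
Let $T$ be a finite semigroup with central idempotents, $s,t\in T$, and let $e\in T$ be an idempotent. Then

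(i) $es\in H_e$ if and only if $e\le s^\omega$;

(ii) $(st)^\omega=s^\omega t^\omega$ and $(st)^\circ=s^\circ t^\circ$. In particular, a product of group elements is a group element.
\end{fact}

\begin{proof}
The element $es$ is a unit of the finite monoid $eT$ exactly when $(es)^\omega=es^\omega$ equals $e$. This gives (i). A product in a finite monoid is a unit exactly when both factors are. So $e\le(st)^\omega$ if and only if $e\le s^\omega t^\omega$, which gives (ii).
\end{proof}

\begin{cor}\label{necessary}
Let $S$ be a finite semigroup. If a subsemigroup of $S$ has central idempotents and does not satisfy \eqref{star}, then $S$ is NFqB.
\end{cor}

\begin{proof}
Let $B$ be generated by four elements $a,b,a',b'$ of this subsemigroup that violate \eqref{star}, and put $G=\{a^\omega,b^\omega,a'^\omega,b'^\omega\}$. By Fact \ref{central}, each idempotent of $B$ is a product of members of $G$. Hence the product $o$ of all members of $G$ is the least idempotent, and the group $oB$ is the minimal ideal. Let $\Pi$ consist of the multiplications by the elements of $G\cup\{o\}$. Then $\Pi$ does not separate the distinct elements $ab$ and $a'b'$ of $B^2$.

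Take $N>|B|$. A product of $N$ elements has two equal prefixes, say $p=pq$, and so it is fixed by the idempotent $q^\omega$. Therefore each element of $B^N$ is fixed by a member of $G$. Suppose that $s,t\in B^N$ are not separated by $\Pi$, and let $gs=s$ and $ht=t$ with $g,h\in G$. Then
\[ s=gs=gt=ght=ghs=hs=ht=t. \]
Thus $\Pi$ separates $B^N$, and Theorem \ref{suff} applies.
\end{proof}

\begin{fact}\label{groups}
A finite semigroup $S$ with a non-abelian nilpotent subgroup is NFqB.
\end{fact}

\begin{proof}
The identities $x^ny\approx y\approx yx^n$ define the class of all groups within $\qvar S$. By Fact \ref{rank}(i), this class is $\qvar G$, where $G$ is the direct product of the maximal subgroups of $S$. So, if $S$ were FqB, then $G$ would be FqB. Since $G$ has a non-abelian Sylow subgroup, this contradicts \cite{Ol}.
\end{proof}

\section{Exact substitutions}\label{sec:exact}

In this section and the next, $B$, $\Pi$, $\zeta$ and $S$ are as in Theorem \ref{suff}. Let $r\ge 2$ be the largest number such that $\Pi$ does not separate $B^r$, and put $D=B^{r+1}$. Then $\Pi$ separates $D$, and $\zeta(B)\subseteq D$. Choose distinct $c,d\in B^r$ with $\pi(c)=\pi(d)$ for all $\pi\in\Pi$, and write
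\[ c=ab,\qquad d=a'b',\qquad a,a'\in B^{r-1},\quad b,b'\in B. \]
Since $\zeta$ is a retraction onto an ideal, we have
\begin{equation}\label{zeta}
\zeta(s)\,t=s\,\zeta(t)=\zeta(st)\qquad (s,t\in B).
\end{equation}

Fix $\ell\ge 7$. Let $\mathcal E$ be the set of all sequences $E=((v_1,w_1),\dots,(v_\ell,w_\ell))$ of pairs of integers with $0\le v_i<w_i\le |S|$. Our alphabet $\mathfrak X$ consists of the {\em $x$-variables} $x_{E,i}$ and the {\em $y$-variables} $y_{i,v}$, where $E\in\mathcal E$, $1\le i\le\ell$ and $0\le v\le|S|$. The set of variables occurring in a word ${\bf u}\in\mathfrak X^+$ is denoted by $\con({\bf u})$. Put
\[ {\bf p}_{E,i}=x_{E,i}\,y_{i,v_i},\qquad {\bf q}_{E,i}=x_{E,i}\,y_{i,w_i}, \]
and let $\Delta$ be the following system of equations, in which $E,E'\in\mathcal E$:
\begin{gather}
{\bf q}_{E,i}\approx{\bf p}_{E,i+1}\qquad(1\le i<\ell),\label{link}\\
{\bf p}_{E,1}\approx{\bf p}_{E',1},\qquad {\bf q}_{E,\ell}\approx{\bf q}_{E',\ell}.\label{ends}
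\end{gather}

\begin{lemma}\label{pigeon}
Every solution of $\Delta$ in $S$ gives the same value to ${\bf p}_{E,1}$ and ${\bf q}_{E,\ell}$ for each $E\in\mathcal E$.
\end{lemma}

\begin{proof}
For each $i$, two of the $|S|+1$ variables $y_{i,v}$ have equal values. So there is $E\in\mathcal E$ such that ${\bf p}_{E,i}$ and ${\bf q}_{E,i}$ have equal values for all $i$. The statement follows from \eqref{link} for this $E$, and then from \eqref{ends} for all others.
\end{proof}

A {\em substitution} is a homomorphism $\mathfrak X^+\to B$. We call it {\em exact} if it is a solution of $\Delta$. For $1\le j<\ell$, define a substitution $\Theta_j$ by
\[
\Theta_j(x_{E,i})=\begin{cases}a,& i\le j,\\ a',& i>j,\end{cases}\qquad
\Theta_j(y_{i,v})=\begin{cases}b,& i\le j,\\ b',& i>j.\end{cases}
\]
It sends every side of an equation in $\Delta$ to $c$ or $d$, and it violates only the equations \eqref{link} with $i=j$. In particular, $\pi\Theta_j$ is exact for each $\pi\in\Pi$.

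We divide all words into three classes. A word is

$\bullet$ {\em terminal} if it has length $2$ and the same content as a side of an equation \eqref{ends};

$\bullet$ {\em heavy} if it has length at least $3$ and contains an $x$-variable;

$\bullet$ {\em light} otherwise.

If $\bf u$ is terminal, then $\Theta_j({\bf u})$ does not depend on $j$. If $\bf u$ is heavy, then $\Theta_j({\bf u})\in D$ for all $j$, because $a,a'\in B^{r-1}$.

Suppose that a word $\bf u$ of length $2$ has the same content as a side of an equation \eqref{link}. This equation is unique. We call its index $i$ {\em critical} for $\bf u$ and let $C({\bf u})$ be the set of its four variables. All other words have no critical index, and for them we put $C({\bf u})=\con({\bf u})$.

\begin{lemma}\label{window}
Let $\bf u$ be a light word and let $j$ be not critical for $\bf u$. Then $C({\bf u})$ does not contain the content of any terminal word, and there is an exact substitution $\Theta$ such that, for each word $\bf w$,
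\[
\Theta({\bf w})=\begin{cases}\Theta_j({\bf w}) & \text{if } \con({\bf w})\subseteq C({\bf u}),\\ \zeta\Theta_j({\bf w}) & \text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Theta$ agree with $\Theta_j$ on $C({\bf u})$ and with $\zeta\Theta_j$ on the remaining variables. The displayed formula follows from \eqref{zeta}.

Suppose first that $\bf u$ has no critical index. It has length at most $2$ or contains no $x$-variable, and it is not terminal. Hence no side of an equation in $\Delta$ has its content inside $C({\bf u})$. Suppose now that
\[ C({\bf u})=\{x_{E,i},\,y_{i,w_i},\,x_{E,i+1},\,y_{i+1,v_{i+1}}\}. \]
Since $v_i\ne w_i$ and $v_{i+1}\ne w_{i+1}$, the only sides with content inside $C({\bf u})$ are ${\bf q}_{E,i}$ and ${\bf p}_{E,i+1}$. They have equal values under $\Theta_j$, because $j\neq i$.

In both cases $\Theta$ sends all other sides to $\zeta(c)=\zeta(d)$. Thus $\Theta$ is exact.
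\end{proof}

Write ${\bf u}\sim{\bf v}$ if all exact substitutions agree on $\bf u$ and $\bf v$, and put
\[ \dif({\bf u},{\bf v})=\{\,j\mid 1\le j<\ell,\ \Theta_j({\bf u})\ne\Theta_j({\bf v})\,\}. \]

\begin{lemma}\label{gap}
If ${\bf u}\sim{\bf v}$, then $|\dif({\bf u},{\bf v})|\le 2$ or $|\dif({\bf u},{\bf v})|\ge\ell-2$.
\end{lemma}

\begin{proof}
Since the substitutions $\pi\Theta_j$ are exact, $\Pi$ does not separate $\Theta_j({\bf u})$ from $\Theta_j({\bf v})$ for any $j$. By symmetry it is enough to consider two cases.

{\bf Case 1}: neither word is terminal.

Suppose that $j\in\dif({\bf u},{\bf v})$ is critical for neither word. We claim that $\Theta_j({\bf u})\in D$. This is known if $\bf u$ is heavy. If $\bf u$ is light, then the substitution $\Theta$ of Lemma \ref{window} gives
\[ \Theta_j({\bf u})=\Theta({\bf u})=\Theta({\bf v})\in\{\Theta_j({\bf v}),\ \zeta\Theta_j({\bf v})\}, \]
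whence $\Theta_j({\bf u})=\zeta\Theta_j({\bf v})\in D$. In the same way $\Theta_j({\bf v})\in D$. This is impossible, because $\Pi$ separates $D$. So $\dif({\bf u},{\bf v})$ consists of critical indices of $\bf u$ and $\bf v$, and there are at most two of them.

{\bf Case 2}: $\bf u$ is terminal.

Here $s=\Theta_j({\bf u})$ does not depend on $j$. It suffices to show that $\Theta_j({\bf v})$ has one and the same value for all $j$ with at most one exception. This is clear if $\bf v$ is terminal. If $\bf v$ is heavy, then each $\Theta_j({\bf v})$ is an element of $D$ not separated from $s$ by $\Pi$, and there is only one such element. If $\bf v$ is light and $j$ is not critical for $\bf v$, take the substitution $\Theta$ that Lemma \ref{window} provides for $\bf v$. Since $\con({\bf u})\not\subseteq C({\bf v})$, we get $\Theta_j({\bf v})=\Theta({\bf v})=\Theta({\bf u})=\zeta(s)$.
\end{proof}

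\section{Proof of Theorem \ref{suff}}\label{sec:suff}

Fix $k\ge1$, put $K=|B|^{|B|^k}$, and use the construction of Section \ref{sec:exact} with $\ell=K^2+7$. Define a relation $\tau$ on $\mathfrak X^+$ by
\[ {\bf u}\,\tau\,{\bf v}\quad\text{if}\quad {\bf u}\sim{\bf v}\ \text{ and }\ |\dif({\bf u},{\bf v})|\le 2. \]
If ${\bf u}\,\tau\,{\bf v}\,\tau\,{\bf w}$, then ${\bf u}\sim{\bf w}$ and $|\dif({\bf u},{\bf w})|\le4<\ell-2$. So $\tau$ is transitive by Lemma \ref{gap}. Multiplying two words by the same word on the left or on the right does not enlarge their set $\dif$. Therefore $\tau$ is a congruence. Put $T=\mathfrak X^+/\tau$.

The two sides of each equation in $\Delta$ are $\tau$-related. On the other hand, every $\Theta_j$ sends ${\bf p}_{E,1}$ to $c$ and ${\bf q}_{E,\ell}$ to $d$, so these two words are not $\tau$-related. Thus $T$ violates the quasi-identity of $S$ given by Lemma \ref{pigeon}, and $T\notin\qvar S$.

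Now let $W$ be a subsemigroup of $\mathfrak X^+$ generated by $k$ words. Up to having equal values under all substitutions, $W$ contains at most $K$ words, since there are at most $K$ functions of $k$ arguments on $B$. Call an index $j$ {\em bad} if $\Theta_j$ distinguishes two $\tau$-related words of $W$. Each such pair of words is responsible for at most two indices, so there are at most $K^2$ bad indices. If $j$ is not bad, then $\Theta_j$ induces a homomorphism $W/\tau\to B$. Every exact substitution also induces such a homomorphism.

Let ${\bf u},{\bf v}\in W$ be not $\tau$-related. If ${\bf u}\not\sim{\bf v}$, then an exact substitution distinguishes them. Otherwise $|\dif({\bf u},{\bf v})|\ge\ell-2>K^2$ by Lemma \ref{gap}, and they are distinguished by some $\Theta_j$ whose index is not bad. Hence $W/\tau\in\qvar B\subseteq\qvar S$.

We have shown that $T\in Q_k(S)\setminus\qvar S$. As $k$ is arbitrary, $S$ is NFqB by Fact \ref{rank}(ii). \qed

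\section{Frames and their diagrams}

We need the following consequence of the well-known criterion for the vanishing of an element of a tensor product (see \cite[Section 1.3]{Pr}). We include a proof in order to have an explicit bound.

\begin{lemma}\label{module}
Let $M$ and $N$ be finite left modules over a finite ring $R$ with identity. Let $m_1,\dots,m_q\in M$ and $n_1,\dots,n_q\in N$, and suppose that no homomorphism $M\to N$ sends $m_i$ to $n_i$ for all $i$. Then the same is true for some submodule of $M$ generated by $m_1,\dots,m_q$ and at most $|N|^2+|N||R|$ further elements.
\end{lemma}

\begin{proof}
Let $N^*=\operatorname{Hom}(N,\mathbb Q/\mathbb Z)$, which is a right $R$-module. Homomorphisms $\eta\colon M\to N$ correspond bijectively to characters $\chi$ of $N^*\otimes_RM$ by the rule $\chi(\alpha\otimes m)=\alpha(\eta(m))$. Characters extend from subgroups. Therefore the required homomorphism fails to exist if and only if there are $\alpha_1,\dots,\alpha_q\in N^*$ with
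\begin{equation}\label{tensor}
\sum_i \alpha_i\otimes m_i=0\quad\text{and}\quad\sum_i\alpha_i(n_i)\ne0 .
\end{equation}

Consider the direct sum of copies of $M$ indexed by $N^*$, and write $[\alpha,m]$ for the element $m$ of the copy with index $\alpha$. The tensor product is the quotient of this sum by the subgroup generated by the elements
\[ [\alpha+\beta,m]-[\alpha,m]-[\beta,m]\qquad\text{and}\qquad[\alpha\rho,m]-[\alpha,\rho m], \]
where $\alpha,\beta\in N^*$ and $\rho\in R$. Both expressions are additive in $m$. So $\sum_i[\alpha_i,m_i]$ is a sum of such elements, with one summand for each pair $(\alpha,\beta)$ and one for each pair $(\alpha,\rho)$. Let $M_0$ be generated by $m_1,\dots,m_q$ and the elements $m$ in these summands. Then \eqref{tensor} holds in $N^*\otimes_RM_0$ as well.
\end{proof}

From now until the end of Section \ref{sec:main}, $S$ is a finite semigroup with central idempotents and abelian subgroups. Throughout this section, $T$ is a finite semigroup with central idempotents whose subgroups are abelian of exponent dividing $n$. We adjoin a new identity element $1$ to each semigroup, obtaining $S^1$ and $T^1$, and extend homomorphisms by $1\mapsto1$. Thus $H_1=\{1\}$.

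A {\em frame} in $T$ is a triple $(e,p,o)$ in which $e\in T^1$ and $o\in T$ are idempotents, $p\in T$, $ep=p$ and $o\le p^\omega$. Notice that $p^\omega\le e$. The {\em diagram} of this frame is
\[ \Sigma_p\ \rightrightarrows\ H_e\ \longrightarrow\ H_{p^\omega}\ \longrightarrow\ H_o, \]
where $\Sigma_p=\{(h,h')\in H_e\times H_e\mid hph'=p\}$. The set $\Sigma_p$ is a subgroup, because $H_e$ is abelian. The first two arrows are the projections, and the others are the multiplications by $p^\omega$ and by $o$.

A {\em morphism} from one diagram to another consists of four group homomorphisms that commute with the arrows. In other words, we regard diagrams as modules over the path algebra $R$ of the displayed quiver with coefficients in $\mathbb Z/n\mathbb Z$. The ring $R$ is finite.

\begin{lemma}\label{transfer}
There is a number $\kappa$, depending only on $S$ and $n$, with the following property. For every frame $(e,p,o)$ in $T$ and all $h_1,h_2\in H_e$, there is a set $Y\subseteq T$ such that $|Y|\le\kappa$, $\{e,p,o,h_1,h_2\}\subseteq Y\cup\{1\}$, and

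(*) if $Y$ lies in a subsemigroup $T'$ of $T$ and $\varphi\colon T'\to S$ is a homomorphism, then some morphism from the diagram of $(e,p,o)$ to the diagram of $(\varphi(e),\varphi(p),\varphi(o))$ sends $h_1,h_2\in H_e$ to $\varphi(h_1),\varphi(h_2)$ and $p^\circ\in H_{p^\omega}$ to $\varphi(p)^\circ$.
\end{lemma}

\begin{proof}
A {\em target} is a frame $(e',p',o')$ in $S$ together with two elements $h_1',h_2'\in H_{e'}$. There are at most $(|S|+1)^5$ targets. Call a target {\em forbidden} if no morphism from the diagram of $(e,p,o)$ to its diagram sends $h_1,h_2,p^\circ$ to $h_1',h_2',p'^\circ$. By Lemma \ref{module}, each forbidden target remains forbidden for a subdiagram that contains $h_1,h_2,p^\circ$ and has a bounded number of generators. Let $Y$ consist of $e,p,o,h_1,h_2$ and the components of all these generators, with $1$ omitted.

If $T'$ and $\varphi$ are as in (*), then each of the chosen subdiagrams is made of elements of $T'\cup\{1\}$. So $\varphi$ maps it to the diagram of $(\varphi(e),\varphi(p),\varphi(o))$, sending $h_1,h_2,p^\circ$ to $\varphi(h_1),\varphi(h_2),\varphi(p)^\circ$. Hence the target defined by $\varphi$ is not forbidden.
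\end{proof}

\begin{lemma}\label{levels}
Let $o$ be the least idempotent of $T$, and let $\eta$ be a morphism from the diagram of a frame $(e,p,o)$ in $T$ to the diagram of a frame in $S$. Put $(g_1,g_2,g_3)=(e,p^\omega,o)$, and let $\eta_i$ be the component of $\eta$ on $H_{g_i}$. Then the rule
\[ \psi_\eta(t)=\eta_i(g_it),\qquad\text{where $i$ is the least index with } g_i\le t^\omega, \]
defines a homomorphism $T\to S$ whose values are group elements.
\end{lemma}

\begin{proof}
If $t$ and $t'$ have indices $i$ and $j$, then $tt'$ has index $\max(i,j)$ by Fact \ref{central}. Suppose that $i\le j$, the other case being symmetric. Since $\eta$ commutes with the arrows, $\eta_j(g_jt)=\eta_j(g_j)\,\eta_i(g_it)$. Therefore
\[ \psi_\eta(tt')=\eta_j(g_jt)\,\eta_j(g_jt')=\eta_i(g_it)\,\eta_j(g_jt')=\psi_\eta(t)\psi_\eta(t'). \qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

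The necessity of the conditions and the last statement of the theorem follow from Corollary \ref{necessary} and Fact \ref{groups}. So we assume in addition that $S$ satisfies \eqref{star}, and prove that $S$ is FqB.

\begin{lemma}\label{repeat}
If $s\in S$ and $u\in S^1$, then $sus=s^\omega sus$. For $k\ge2$, every finitely generated member of $Q_k(S)$ is finite.
\end{lemma}

\begin{proof}
In \eqref{star}, take $x=su$, $z=s^\omega su$ and $y=t=s$. The idempotent powers of these four elements lie below $s^\omega$, so the premise holds. The conclusion is $sus=s^\omega sus$.

Let $T\in Q_k(S)$ be generated by a finite set $X$. The identities just proved hold in $T$, and the elements $x^n$ are central idempotents of $T$. Hence, in a word over $X$, every occurrence of a repeated generator $x$ may be replaced by $x^{n+1}$. The identity $x^{n+1}y^{n+1}\approx y^{n+1}x^{n+1}$ holds in $S$, because both sides are computed in the abelian group with identity $x^ny^n$. So the elements $x^{n+1}$ with $x\in X$ generate a finite commutative subsemigroup $C$ of $T$. Each element of $T$ is a product of at most $2|X|+1$ elements of $X\cup C$.
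\end{proof}

Put $k=2\kappa+6$. By Fact \ref{rank} and Lemma \ref{repeat}, it is enough to show that any two distinct elements $a,b$ of a finite semigroup $T\in Q_k(S)$ are distinguished by a homomorphism $T\to S$. The idempotents of such a semigroup $T$ are central, and its subgroups are abelian of exponent dividing $n$.

Let $o$ be the least idempotent of $T$, and let $e$ be minimal among the idempotents of $T^1$ with $ea\ne eb$. It suffices to distinguish $c=ea$ from $d=eb$. Put
\[ I=\{t\in T\mid e\not\le t^\omega\}. \]
By Fact \ref{central}, $I$ is empty or an ideal of $T$, and $et\in H_e$ for all $t\in T\setminus I$. The minimality of $e$ gives
\begin{equation}\label{kill}
t^\omega c=t^\omega d\qquad\text{for all } t\in I.
\end{equation}

{\bf Case 1}: one of $c,d$, say $c$, is not in $I$.

Then $c\in H_e$. Apply Lemma \ref{transfer} to the frame $(e,o,o)$ with $h_1=c$, taking $h_2=d$ if $d\notin I$ and $h_2=e$ otherwise. The subsemigroup $T'$ generated by $Y\cup\{d\}$ belongs to $\qvar S$. So there is a homomorphism $\varphi\colon T'\to S$ with $\varphi(c)\ne\varphi(d)$. Let $\eta$ be the morphism given by (*).

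If $d\notin I$, then $\psi_\eta(c)=\varphi(c)\ne\varphi(d)=\psi_\eta(d)$. If $d\in I$, then $o\in I$, and $oc=od$ by \eqref{kill}. Since $\varphi(ec)\ne\varphi(ed)$, it follows that $\varphi(e)\ne\varphi(o)$. So $\psi_\eta(c)\in H_{\varphi(e)}$ and $\psi_\eta(d)\in H_{\varphi(o)}$ are again distinct.

\medskip
{\bf Case 2}: $c,d\in I$.

Apply Lemma \ref{transfer} to the frame $(e,c,o)$. If $d\in H_ecH_e$, we choose $h_1,h_2$ so that $d=h_1ch_2$, and otherwise we take $h_1=h_2=e$. Apply the lemma once more with the roles of $c$ and $d$ exchanged. For each of $c,d$ that belongs to $I^2$, fix a factorization into two elements of $I$. Let $T'$ be generated by the two sets $Y$ and these factors. Then $T'\in\qvar S$, so there is a homomorphism $\varphi\colon T'\to S$ with $\varphi(c)\ne\varphi(d)$.

\begin{claim}
For some $p\in\{c,d\}$, we have $p\notin I^2$ and $\varphi(p)$ is not a group element.
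\end{claim}

\begin{proof}
If $p\in I^2$, then $\varphi(p)$ is a product of two elements of $\varphi(I\cap T')$. The same is true if $\varphi(p)$ is a group element, since then $\varphi(p)=\varphi(p)\varphi(p^\omega)$. So, if the claim fails, we have $\varphi(c)=xy$ and $\varphi(d)=zt$ for some $x,y,z,t\in\varphi(I\cap T')$. By \eqref{kill}, these four elements satisfy the premise of \eqref{star}. This yields $\varphi(c)=\varphi(d)$, a contradiction.
\end{proof}

We may assume that $p=c$. Put $s=\varphi(c)$ and $f=c^\omega$, and let $\eta$ be the morphism that (*) provides for the frame $(e,c,o)$. Put
\[ O=\{t\in T\mid et\in H_ecH_e\}. \]
The element $c$ is a multiple of each element of $O$. Hence $O\cap I^2=\varnothing$. Also, $et^\omega=f<e$ for all $t\in O$, so $O\subseteq I$. Define $\psi\colon T\to S$ by
\[
\psi(t)=\begin{cases}\eta_1(h)\,s\,\eta_1(h') & \text{if } et=hch' \text{ with } h,h'\in H_e,\\ \psi_\eta(t) & \text{if } t\notin O.\end{cases}
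\]
The first line does not depend on the choice of $h$ and $h'$, because $\eta_1\times\eta_1$ maps $\Sigma_c$ into $\Sigma_s$. If $et=hch'$, then
\[ \psi_\eta(t)=\eta_2(ft)=\eta_2(fh)\,\eta_2(c^\circ)\,\eta_2(fh')=\eta_1(h)\,s^\circ\,\eta_1(h')=s^\omega\psi(t), \]
and $\psi(t)^\omega=s^\omega$. Consequently,
\begin{equation}\label{shadow}
\psi(t)^\circ=\psi_\eta(t)\qquad\text{for all } t\in T.
\end{equation}

\begin{claim}
The map $\psi$ is a homomorphism.
\end{claim}

\begin{proof}
Suppose first that $tt'\in O$. Since $O\cap I^2=\varnothing$, one of the factors is outside $I$, and by symmetry we may assume that $t\notin I$. Then $et\in H_e$ and $\psi(t)=\eta_1(et)$. Since $et'=(et)^{-1}ett'$, we have $t'\in O$, and the definition of $\psi$ gives $\psi(tt')=\psi(t)\psi(t')$.

Now suppose that $tt'\notin O$. By \eqref{shadow} and Lemma \ref{levels},
\[ \psi(tt')=\psi_\eta(t)\psi_\eta(t')=\psi(t)^\circ\psi(t')^\circ. \]
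If neither factor is in $O$, we are done. By symmetry, let $t\in O$. Then $t'\in I$, as otherwise $tt'\in O$. It remains to show that multiplication by $s^\omega$ fixes $\psi(t)\psi(t')$, because this multiplication turns each factor that comes from $O$ into the corresponding value of $\psi_\eta$. If $t'\in O$, this follows from Lemma \ref{repeat}, since $s$ occurs twice in the product. If $t'\notin O$, then $\psi(t')$ lies in $H_{s^\omega}$ or $H_{\varphi(o)}$, and so it is itself fixed by $s^\omega$.
\end{proof}

Finally, $\psi(c)=s$ is not a group element. If $d\notin O$, then $\psi(d)$ is a group element. If $d\in O$, then $d=h_1ch_2$ and $\psi(d)=\varphi(h_1)\,s\,\varphi(h_2)=\varphi(d)\ne s$. In both cases $\psi(c)\neq\psi(d)$. \qed

\section{Two non-finitely q-based semigroups}\label{sec:ex}

Let $N=\{\alpha,\beta,\alpha\beta,0\}$ be the commutative semigroup with $\alpha^2=\beta^2=0$, and let $\{1,g\}$ be the two-element group. The elements $a=(g,\alpha)$ and $b=(g,\beta)$ of $\{1,g\}\times N$ generate the commutative semigroup
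\[ B=\{a,\ b,\ (1,\alpha\beta),\ (1,0),\ (g,0)\}. \]
It has index $2$, and its nilpotent subsemigroups have zero multiplication. So the theorem of Jackson and Volkov does not apply to $B$. But $B$ violates \eqref{star}, because $ab\ne aa$ and multiplication by the only idempotent makes these elements equal. Hence every finite semigroup containing $B$ is NFqB.

Our second example shows that the restriction on subgroups in Theorem \ref{main} is essential. The symmetric group $S_3$ is FqB by \cite{Ol}, and the cyclic semigroup $C=\langle g\mid g^2=g^5\rangle$ is FqB by Theorem \ref{main}. Their direct product has central idempotents and satisfies \eqref{star}, and all Sylow subgroups of its subgroups are abelian.

\begin{fact}
The semigroup $S_3\times C$ is NFqB.
\end{fact}

\begin{proof}
Fix $k\ge1$, and let $\Omega$ be the set of non-trivial homomorphisms from $A=\mathbb Z_2^{k+1}$ to $\{\pm1\}$. Put $L=\mathbb Z_3^\Omega\rtimes A$, where $A$ acts on the coordinate $\chi$ through $\chi$. The group $L$ embeds into a power of $S_3$ and has no non-trivial homomorphism to $\mathbb Z_3$. Let $u=(1,\dots,1)\in\mathbb Z_3^\Omega$, and let $T=L\cup\{\hat u\}$, where $\hat u$ is a new element that is replaced by $u$ in all products. The retraction $T\to L$ distinguishes all pairs of elements except $\hat u,u$.

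Every homomorphism from $T$ to a group identifies $\hat u$ with $u=\hat u^4$. A homomorphism $T\to C$ that distinguishes them must send $\hat u$ to $g$ and $u$ to $g^4$. It would then map $L$ onto the subgroup $\{g^2,g^3,g^4\}\cong\mathbb Z_3$, which is impossible. So $T\notin\qvar(S_3\times C)$.

Let $T'$ be a $k$-generated subsemigroup of $T$ containing $\hat u$. The image of the group $T'\cap L$ in $A$ is a proper subgroup, so some $\chi\in\Omega$ is trivial on it. Then the coordinate $\chi$ gives a homomorphism $T'\cap L\to\{g^2,g^3,g^4\}$ with $u\mapsto g^4$. It extends to $T'$ by $\hat u\mapsto g$. Hence $T\in Q_k(S_3\times C)$.
\end{proof}

\begin{question}
Is it decidable whether a finite semigroup with central idempotents and arbitrary subgroups is FqB?
\end{question}

\end{document}
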